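\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Uqg}{\mathcal{U}_{q}(\mathfrak{g})}
\newcommand{\Uqb}{\mathcal{U}_{q}(\mathfrak{b})}
\newcommand{\Um}{\mathcal{U}^{-}}
\newcommand{\Uz}{\mathcal{U}^{0}}
\newcommand{\Up}{\mathcal{U}^{+}}
\newcommand{\Uzp}{\mathcal{U}^{\geq 0}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slhat}{\widehat{\mathfrak{sl}}_{2}}
\newcommand{\tchi}{\tilde{\chi}_{q}}

\numberwithin{equation}{section}
\title{Asymptotical standard modules and Newton's identities}
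\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $\mathfrak{g}=\slhat$, Bittmann realized certain limits of $q$-characters of standard modules as $q$-characters of modules over the Borel subalgebra of the quantum affine algebra. We give a short proof of this theorem, in which Newton's identities replace the computation in a PBW basis. The same proof works in every untwisted type, where the existence of such modules was conjectured. We also recover the decomposition of the limits into $q$-characters of simple modules, and prove its positivity in all types.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\Uqg$ be an untwisted quantum affine algebra and $\Uqb$ its Borel subalgebra. A basic invariant of their representations is the $q$-character of Frenkel and Reshetikhin \cite{FR}, which records the dimensions of the $\ell$-weight spaces. Hernandez and Jimbo \cite{HJ} showed that limits of normalized $q$-characters of Kirillov--Reshetikhin modules come from infinite-dimensional simple $\Uqb$-modules, which belong to their category $\cO$.

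Bittmann \cite{Bi} studied the same question for the standard modules of \cite{Na}, which are ordered tensor products of fundamental modules. To each negative $\ell$-weight $\Psi$ she attached a limit $\chi^{\infty}_{\Psi}$ of normalized $q$-characters of standard modules. Her main result \cite[Theorems 3.1.1 and 3.2.1]{Bi} concerns $\mathfrak{g}=\slhat$, with spectral parameters in one coset of $q^{2\Z}$. It says that an infinite tensor product $T_{\Psi}$ of fundamental modules carries an action of a subalgebra $\Uzp\subset\Uqb$, and that the induced $\Uqb$-module has the same $\ell$-weight spaces as $T_\Psi$, with
\[
\chi_{q}\big(\Uqb\otimes_{\Uzp}T_{\Psi}\big)=\chi_q(T_\Psi)=\Psi\,\chi^{\infty}_{\Psi}.
\]
She conjectured that modules with this $q$-character, containing the finite-dimensional standard modules in a suitable sense, exist for all $\mathfrak{g}$ \cite[Conjecture 1]{Bi}. We know of no other proof of the theorem, and of no earlier proof of the conjecture.

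The difficult point is that induction creates no new $\ell$-weight vector. In \cite[Lemma 3.2.3]{Bi}, an eigenvector of one Cartan generator $h_r$ is expanded in a PBW basis, the result of applying $h_r$ is reordered with the quadratic Drinfeld relations, and certain extremal coefficients are computed. This needs an explicit description of the negative part of $\Uqb$, which is special to $\slhat$.

Here we use all the $h_r$ together, as the definition of an $\ell$-weight vector allows. Write a product $x^-_{m_1}\cdots x^-_{m_k}$ of Drinfeld generators as $z_1^{m_1}\cdots z_k^{m_k}$. Up to a scalar, the commutator with $h_r$ is then multiplication by $z_1^r+\dots+z_k^r$. The leading term of a new $\ell$-weight vector would be killed by a power of each of these power sums, hence, by Newton's identities, by a power of $z_1\cdots z_k$. But multiplication by $z_1\cdots z_k$ is the shift $x^-_m\mapsto x^-_{m+1}$, which is an automorphism. No basis is chosen and no product is reordered, so the argument applies to every $\mathfrak{g}$. We also present $T_\Psi$ as a union of twists of finite-dimensional modules. This gives its $q$-character without the triangularity computations of \cite[Section 3.1]{Bi}.

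The modules themselves, the plan in two steps and the use of Damiani's coproduct formulas are due to Bittmann. Inductive systems obtained by adding a highest weight vector appear in \cite{HJ}, and Cartan currents are corrected by scalar series in the semi-infinite construction of \cite{FFJMM}. The dictionary between products of Drinfeld generators and Laurent polynomials, including the roles of the power sums and of the shift, is familiar from shuffle algebras \cite{E,Ne1,Ne2}. No theorem about shuffle algebras is used below.

Section \ref{secback} lists the standard facts that we need, and Section \ref{seclim} defines $\chi^\infty_\Psi$. The main result is Theorem \ref{main}, proved in Sections \ref{secT} and \ref{secind}. Section \ref{secconj} deduces the conjecture in its original wording. Section \ref{secdec}, on which nothing else depends, treats the decomposition into simple $q$-characters. No result of \cite{Bi} is assumed.

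\section{Background}\label{secback}

\subsection{The algebras}

We follow the conventions of \cite{HJ,HL}. Let $\mathfrak{g}$ be an untwisted affine Kac--Moody algebra. The underlying simple Lie algebra has set of nodes $I$, root lattice $Q$, fundamental weights $\omega_i$ and symmetrized Cartan matrix $B=(d_iC_{ij})_{i,j\in I}$. Fix $q\in\C^\times$, not a root of unity, together with a logarithm of $q$. Put $q_i=q^{d_i}$ and $[n]_t=(t^n-t^{-n})/(t-t^{-1})$.

The quantum affine algebra $\Uqg$ is taken with trivial central charge. Its Borel subalgebra $\Uqb$ is generated by the $e_i$ and $k_i^{\pm1}$, $i\in I\cup\{0\}$, and $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$, $\Delta(k_i)=k_i\otimes k_i$. We use the Drinfeld generators $x^\pm_{i,m}$, $h_{i,r}$, $k_i^{\pm1}$ of $\Uqg$ \cite{Dr,Be} and the series
\[
\phi_i(z)=\sum_{m\geq0}\phi_{i,m}z^m=k_i\exp\Big((q_i-q_i^{-1})\sum_{r>0}h_{i,r}z^r\Big).
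\]
The $k_i$ and $h_{i,r}$ commute with each other, and
\begin{equation}\label{rel}
k_ix^\pm_{j,m}=q^{\pm B_{ij}}x^\pm_{j,m}k_i,\qquad
[h_{i,r},x^\pm_{j,m}]=\pm\frac{q^{r}-q^{-r}}{r(q_i-q_i^{-1})}\,[B_{ij}]_{q^r}\,x^\pm_{j,m+r}.
\end{equation}
Two more facts can be read off Drinfeld's presentation. The algebra $\Uqg$ is $Q\times\Z$-graded, with $x^\pm_{i,m}$ in degree $(\pm\alpha_i,m)$. It has an automorphism $\sigma$ which fixes the $k_i$ and $h_{i,r}$ and satisfies
\[
\sigma(x^-_{i,m})=x^-_{i,m+1},\qquad \sigma(x^+_{i,m})=x^+_{i,m-1}.
\]

Let $\cN=\bigoplus_{k\geq0}\cN_k$ be the subalgebra generated by all the $x^-_{i,m}$, where $\cN_k$ is spanned by the products of $k$ generators. Put $\Um=\cN\cap\Uqb$. Let $\Up$ be generated by the $x^+_{i,m}$ with $m\geq0$, and let $\Uz=\C[k_i^{\pm1},h_{i,r}]_{i\in I,r>0}$, in which the $k_i$ and $h_{i,r}$ are algebraically independent. Multiplication gives a linear isomorphism (\cite{Be,BCP}, see \cite[Section 2.3]{HJ})
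\begin{equation}\label{tri}
\Um\otimes\Uz\otimes\Up\simeq\Uqb .
\end{equation}
By \eqref{rel}, $\Uzp=\Uz\Up$ is a subalgebra.

Finally, let $\mathcal{I}$ be the left ideal of $\Uqg$ generated by the elements of positive $Q$-degree. Damiani's formulas (\cite[Proposition 7.1]{Da}, see \cite[Section 2.5]{HJ}) give, modulo $\Uqg\otimes\mathcal{I}$,
\begin{equation}\label{cop}
\Delta(x^+_{i,m})\equiv x^+_{i,m}\otimes1,\qquad \Delta(\phi_i(z))\equiv\phi_i(z)\otimes\phi_i(z).
\end{equation}

\subsection{Representations and $q$-characters}\label{secq}

An \emph{$\ell$-weight} is a tuple $\Phi=(\Phi_i(z))_{i\in I}$ of series $\Phi_i(z)=\sum_{m\geq0}\Phi_{i,m}z^m$ with $\Phi_{i,0}\in q^{\mathbb{Q}}$. These tuples form a group under multiplication. The \emph{$\ell$-weight spaces} of a $\Uzp$-module $V$ are
\[
V_\Phi=\{v\in V\mid \exists p,\ \forall i,m,\ (\phi_{i,m}-\Phi_{i,m})^pv=0\}.
\]
When they are all finite-dimensional, the \emph{$q$-character} of $V$ is the formal sum $\chi_q(V)=\sum_\Phi\dim(V_\Phi)\,\Phi$. As in \cite{Bi}, $V$ is not required to be the sum of the $V_\Phi$.

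For a rational weight $\omega$, let $[\omega]$ be the constant $\ell$-weight $(q_i^{\omega(\alpha_i^\vee)})_{i\in I}$. For $a\in\C^\times$, let $\Psi_{i,a}$ have $i$-th entry $1-az$ and all other entries $1$. Put
\[
Y_{i,a}=[\omega_i]\,\Psi_{i,aq_i^{-1}}\Psi_{i,aq_i}^{-1},\qquad
A_{i,a}=[\alpha_i]\prod_{j\in I}\Psi_{j,aq^{-B_{ij}}}\Psi_{j,aq^{B_{ij}}}^{-1}.
\]
The $A_{i,a}$ are multiplicatively independent \cite{FR}. An \emph{$A$-monomial} is a finite product of the $A_{i,a}^{-1}$. Each has finitely many divisors, so the possibly infinite $\Z$-linear combinations of $A$-monomials form a ring $\cA$. A sequence in $\cA$ \emph{converges} if each coefficient is eventually constant.

We write $L(\Phi)$ for the simple $\Uqb$-module of highest $\ell$-weight $\Phi$. If $V$ is a tensor product of simple modules, $\tchi(V)$ denotes $\chi_q(V)$ divided by the product of their highest $\ell$-weights. The \emph{fundamental modules} $V_{i,a}=L(Y_{i,a})$ are finite-dimensional $\Uqg$-modules, and $\chi_q$ is multiplicative on their tensor products \cite{FR}. By \cite[Theorem 4.1]{FM}, $\tchi(V_{i,a})$ is a polynomial in the $A_{j,b}^{-1}$ with constant term $1$. It is obtained from $\tchi(V_{i,1})$ by the substitution $A_{j,b}\mapsto A_{j,ab}$, because $V_{i,a}$ is the pullback of $V_{i,1}$ by the automorphism which multiplies $\Z$-degree $m$ by $a^m$.

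\section{Standard modules and their limit $q$-characters}\label{seclim}

\subsection{The standard modules attached to a negative $\ell$-weight}

A product $V_{i_1,a_1}\otimes\dots\otimes V_{i_n,a_n}$ is a \emph{standard module} if $a_l/a_k\notin q^{\Z_{>0}}$ for $k<l$. An $\ell$-weight is \emph{negative} if it is a finite product
\begin{equation}\label{neg}
\Psi=[\omega]\prod_kY_{i_k,a_k}\prod_l\Psi_{j_l,b_l}^{-1}.
\end{equation}
Fix such a $\Psi$. Let $\cF$ be the family, with repetitions, consisting of the $V_{i_k,a_k}$ and, for each $l$, of the \emph{string} of modules $V_{j_l,\,b_lq_{j_l}^{-2t-1}}$, $t=0,1,2,\dots$

Choose $\nu:\C^\times\to\Z$ with $\nu(qa)=\nu(a)+1$. Only finitely many members $V_{i,a}$ of $\cF$ have $\nu(a)$ above a given bound. We can therefore list $\cF$ as $V^{(1)},V^{(2)},\dots$ with $\nu(a)$ non-increasing. If $\cF$ is finite, we continue the list with trivial modules. Each
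\[
W_n=V^{(1)}\otimes\dots\otimes V^{(n)}
\]
is a standard module. Let $\mu_n$ be the product of the highest $\ell$-weights of its factors.

\begin{rem}\label{remu}
For $\Phi=[\omega]\prod\Psi_{i,b}^{-n(i,b)}$ with $n(i,b)\in\Z$, put $u_{i,a}(\Phi)=\sum_{t\geq0}n(i,aq_i^{2t+1})$. This is additive in $\Phi$. Evaluating it on the factors of \eqref{neg} shows that $u_{i,a}(\Psi)$ is the multiplicity of $V_{i,a}$ in $\cF$. Thus $\cF$ depends only on $\Psi$, and $u_{i,a}\geq0$ on negative $\ell$-weights.
\end{rem}

\subsection{The limit}

The following statement is from \cite[Section 2.2]{Bi}.

\begin{prop}\label{lim}
The sequence $\tchi(W_n)$ converges in $\cA$. Its limit
\[
\chi^\infty_\Psi=\prod_{V\in\cF}\tchi(V)
\]
does not depend on the order of the factors.
\end{prop}

\begin{proof}
The polynomials $\tchi(V_{i,1})$ involve finitely many variables. Hence a given variable $A^{-1}_{j,c}$ occurs in $\tchi(V_{i,a})$ for only finitely many $(i,a)$, and so in only finitely many factors of the product. A factor which involves no variable of a given $A$-monomial does not affect the coefficient of that monomial, since its constant term is $1$.
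\end{proof}

\section{Construction of the asymptotical standard modules}

\subsection{The $\Uzp$-module}\label{secT}

\begin{lem}\label{twist}
For every $\ell$-weight $\Phi$, there is an automorphism of $\Uzp$ which fixes $\Up$ pointwise and sends $\phi_i(z)$ to $\Phi_i(z)\phi_i(z)$.
\end{lem}

\begin{proof}
By \eqref{tri}, $\Uzp$ is generated by the algebras $\Uz$ and $\Up$ subject only to the relations \eqref{rel} between them. The required map multiplies each $k_i$ by a non-zero scalar and adds a scalar to each $h_{i,r}$. This is an automorphism of $\Uz$, and it preserves \eqref{rel}.
\end{proof}

Let $V^\Phi$ be the pullback of a $\Uzp$-module $V$ by this automorphism. It is equal to $V$ as a $\Up$-module, and $\chi_q(V^\Phi)=\Phi\,\chi_q(V)$ for finite-dimensional $V$. Put
\[
T_n=W_n^{\Psi/\mu_n},\qquad\text{so that}\qquad\chi_q(T_n)=\Psi\,\tchi(W_n).
\]
A highest weight vector $v$ of $V^{(n+1)}$ is killed by $\mathcal{I}$. For $w\in W_n$, \eqref{cop} therefore gives, in $W_{n+1}$,
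\begin{equation}\label{emb}
x^+_{i,m}(w\otimes v)=(x^+_{i,m}w)\otimes v,\qquad
\phi_i(z)(w\otimes v)=\Big(\frac{\mu_{n+1}}{\mu_n}\Big)_i(z)\,(\phi_i(z)w)\otimes v .
\end{equation}
Multiplying the second identity by $(\Psi/\mu_{n+1})_i(z)$, we see that $w\mapsto w\otimes v$ is an embedding of $\Uzp$-modules $T_n\hookrightarrow T_{n+1}$. We define
\[
T_\Psi=\bigcup_nT_n .
\]

\begin{prop}\label{propT}
The $\Uzp$-module $T_\Psi$ is the sum of its $\ell$-weight spaces. They are finite-dimensional, and $\chi_q(T_\Psi)=\Psi\,\chi^\infty_\Psi$.
\end{prop}

\begin{proof}
Each $T_n$ is the sum of its $\ell$-weight spaces, and $(T_\Psi)_\Phi$ is the increasing union of the $(T_n)_\Phi$. By Proposition \ref{lim}, $\dim (T_n)_\Phi$ is eventually equal to the coefficient of $\Phi$ in $\Psi\,\chi^\infty_\Psi$.
\end{proof}

\subsection{The induced module}\label{secind}

The Laurent polynomial $\det([B_{ij}]_t)$ takes the value $\det B\neq0$ at $t=1$. The powers of $q$ are distinct, so there is $s\geq1$ such that it does not vanish at $t=q^r$ for any $r\geq s$. By \eqref{rel}, for each $r\geq1$ some linear combination $H_r\in\Uz$ of the $h_{i,rs}$ satisfies
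\begin{equation}\label{H}
[H_r,x^-_{j,m}]=x^-_{j,m+rs}\qquad(j\in I,\ m\in\Z).
\end{equation}
The $D_r=[H_r,\,\cdot\,]$ are commuting derivations of $\cN$. Each $D_r$ preserves $\cN_k$ and raises the $\Z$-degree by $rs$. It also preserves $\Um$, because $H_r\in\Uqb$.

\begin{lem}\label{newton}
For $k\geq1$, there is a polynomial $P_k$ without constant term such that $\sigma^s=P_k(D_1,\dots,D_k)$ on $\cN_k$.
\end{lem}

\begin{proof}
Put $p_r=z_1^{rs}+\dots+z_k^{rs}$. Newton's identities in the variables $z_1^s,\dots,z_k^s$ give $(z_1\cdots z_k)^s=P_k(p_1,\dots,p_k)$, with $P_k(0)=0$. For $i_1,\dots,i_k\in I$, consider the linear map
\[
\pi:\C[z_1^{\pm1},\dots,z_k^{\pm1}]\to\cN_k,\qquad z_1^{m_1}\cdots z_k^{m_k}\mapsto x^-_{i_1,m_1}\cdots x^-_{i_k,m_k}.
\]
We have $D_r\pi(f)=\pi(p_rf)$ by \eqref{H}, and $\sigma^s\pi(f)=\pi((z_1\cdots z_k)^sf)$. So the identity holds on the image of $\pi$, and these images span $\cN_k$.
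\end{proof}

\begin{ex}
For $\slhat$ we can take $s=1$ and $H_r=-rh_{1,r}/[2r]_q$. Then $\sigma=D_1$ on $\cN_1$ and $\sigma=\frac12(D_1^2-D_2)$ on $\cN_2$.
\end{ex}

For a $\Uzp$-module $M$, put $M^c=\Uqb\otimes_{\Uzp}M$. By \eqref{tri}, $M^c=\Um\otimes M$ as a vector space, and $1\otimes M$ is a $\Uzp$-submodule isomorphic to $M$.

\begin{prop}\label{ind}
For every $\Uzp$-module $M$ and every $\ell$-weight $\Phi$, we have $(M^c)_\Phi=1\otimes M_\Phi$.
\end{prop}

\begin{proof}
We view $M^c$ as a subspace of $\cN\otimes M=\bigoplus_k\cN_k\otimes M$. The element $H_r$ acts by the restriction of the operator
\[
D_r\otimes1+1\otimes H_r,
\]
which preserves each summand. Let $v\in(M^c)_\Phi$. It is enough to show that its component $v_k\in\cN_k\otimes M$ is zero for every $k\geq1$.

Since $H_r$ is a polynomial in finitely many of the commuting elements $\phi_{i,m}$ and $k_i^{-1}$, we have $(H_r-\lambda_r)^{n_r}v=0$ for some $\lambda_r\in\C$ and $n_r\geq1$. Hence
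\[
\big(D_r\otimes1+1\otimes(H_r-\lambda_r)\big)^{n_r}v_k=0 .
\]
Suppose that $v_k\neq0$, and let $w\neq0$ be its component of highest degree for the $\Z$-grading of the first tensor factor. The operator $D_r\otimes1$ raises this degree by $rs>0$, and $1\otimes(H_r-\lambda_r)$ preserves it. The part of top degree of the last equation is therefore
\[
(D_r\otimes1)^{n_r}w=0 .
\]
This holds for $r=1,\dots,k$, and the $D_r$ commute. By Lemma \ref{newton}, a power of $\sigma\otimes1$ kills $w$. This is impossible, since $\sigma$ is injective.
\end{proof}

\begin{theo}\label{main}
Let $\mathfrak{g}$ be of any untwisted affine type, and let $\Psi$ be a negative $\ell$-weight. The $\Uqb$-module $M(\Psi)=T_\Psi^c$ has finite-dimensional $\ell$-weight spaces, and
\[
\chi_q(M(\Psi))=\Psi\,\chi^\infty_\Psi .
\]
The sum of these spaces is the $\Uzp$-module $T_\Psi$. It is an increasing union of $\Up$-submodules isomorphic to the standard modules $W_n$.
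\end{theo}

\begin{proof}
Combine Propositions \ref{propT} and \ref{ind}, and recall that $T_n=W_n$ as a $\Up$-module.
\end{proof}

\begin{rem}
In the setting of \cite[Section 3]{Bi}, $\mathfrak{g}=\slhat$ and all members of $\cF$ have parameter in $q^{2\Z+1}$. The module $T_\Psi$ defined there is isomorphic to ours. Indeed, it is built from the products $W_n$ with some one-dimensional factors $L([\lambda])$ inserted, and with the $h_r$ shifted by scalars so that the top vector has $\ell$-weight $\Psi$. Moving the one-dimensional factors to the right only rescales the pure tensors, and turns these products into the $T_n$. The standard modules in the proof of \cite[Theorem 3.2.1]{Bi} are obtained by cutting $\cF$ at a given spectral parameter, so they are among the $W_n$. Thus Proposition \ref{propT} and Theorem \ref{main} contain \cite[Theorems 3.1.1 and 3.2.1]{Bi}.
\end{rem}

\subsection{The conjecture in its original wording}\label{secconj}

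A second way of cutting $\cF$ appears in \cite[Section 2.2]{Bi}. For $N\geq0$, let $S_N$ be the standard module whose factors are the $V_{i_k,a_k}$ and the first $N$ terms of each string. By Proposition \ref{lim}, $\tchi(S_N)$ also converges to $\chi^\infty_\Psi$. Conjecture 1 of \cite{Bi} asks for a $\Uqb$-module of $q$-character $\Psi\,\chi^\infty_\Psi$ whose $\ell$-weight spaces add up to a $\Uzp$-module containing every $S_N$ as a $\Up$-submodule.

For $\Psi=\Psi_{i,a}^{-1}$ we have $S_N=W_N$, and this is Theorem \ref{main}. In general $S_N$ need not be one of the $W_n$, so we add two short arguments.

\begin{prop}
Suppose that $\mathfrak{g}=\slhat$ and that the parameters of $\cF$ lie in one coset of $q^{2\Z}$. Then every $S_N$ embeds in $T_\Psi$ as a $\Up$-module.
\end{prop}

\begin{proof}
The module $V_a=V_{1,a}$ has a weight basis $v^\pm$ with $k_1v^\pm=k_0^{-1}v^\pm=q^{\pm1}v^\pm$, $e_1v^-=v^+$ and $e_0v^+=\gamma av^-$, where $\gamma$ does not depend on $a$. Hence $v^+\otimes v^--q\,v^-\otimes v^+$ spans a trivial $\Uqb$-submodule of $V_a\otimes V_{aq^{-2}}$. Within the coset, the pair $V_a\otimes V_{aq^{-2}}$ can be inserted into any standard module at a place where the product remains standard. The new module then contains the old one.

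Choose $c$ in the coset, with $\nu(c)$ smaller than $\nu(a)$ for all factors $V_a$ of $S_N$. Let $W_n$ be the product of the members $V_a$ of $\cF$ with $\nu(a)\geq\nu(c)$. In each string, the factors of $W_n$ missing from $S_N$ form a possibly empty run $V_{cq^{2t}},\dots,V_{cq^2},V_c$. Split each run into consecutive pairs, starting from the left. What remains is a number $e\geq0$ of copies of $V_c$. Inserting the pairs embeds $S_N\otimes V_c^{\otimes e}$ in $W_n$. Finally $S_N$ embeds in $S_N\otimes V_c^{\otimes e}$ as a $\Up$-module, as in \eqref{emb}.
\end{proof}

In general we do not claim that $T_\Psi$ itself contains every $S_N$. The conjecture leaves the module free, however, and a direct sum suffices.

\begin{prop}
Conjecture 1 of \cite{Bi} holds for every $\mathfrak{g}$ and every negative $\Psi$.
\end{prop}

\begin{proof}
If there is no string, Theorem \ref{main} applies. Otherwise $\tchi(S_{N+1})=\tchi(S_N)\big(1+\sum_{A\in E_N}A\big)$ for a non-empty finite multiset $E_N$ of $A$-monomials. Let $S'_N$ be the twist of $S_N$ with $q$-character $\Psi\,\tchi(S_N)$, and put
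\[
T'=S'_0\oplus\bigoplus_{N\geq0}\ \bigoplus_{A\in E_N}(S'_N)^A .
\]
This module is the sum of its $\ell$-weight spaces and contains every $S_N$ as a $\Up$-module. The $q$-characters of the partial sums telescope to $\Psi\,\tchi(S_N)$, so $\chi_q(T')=\Psi\,\chi^\infty_\Psi$. By Proposition \ref{ind}, $(T')^c$ has the required properties.
\end{proof}

\section{Decomposition into $q$-characters of simple modules}\label{secdec}

In this section we use the following facts on the category $\cO$ of \cite{HJ}. It is closed under tensor products, and contains $L(\Phi)$ whenever the $\Phi_i(z)$ are rational.
\begin{enumerate}[(a)]
\item On $\cO$ the $q$-character is multiplicative, and the $q$-character of a module is the sum of those of its simple constituents, counted with multiplicity. Moreover $L(\Phi\Phi')$ is a subquotient of $L(\Phi)\otimes L(\Phi')$ (\cite[Section 3]{HJ}, \cite[Section 3]{HL}).
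\item We have $\tchi(L(\Psi_{i,a}^{-1}))\in1+A_{i,a}^{-1}\cA$ (\cite{HJ}, see \cite[Section 5.1]{HL}).
\item In a tensor product of simple modules with negative highest $\ell$-weights, every simple constituent has a negative highest $\ell$-weight \cite[Section 5]{HL}.
\end{enumerate}

\subsection{The explicit formula for $\slhat$}

Let $\mathfrak{g}=\slhat$ and $\Psi=\Psi_{1,1}^{-1}$. Put $y_j=Y_{1,q^{-2j-1}}$ and $\xi_j=A^{-1}_{1,q^{-2j}}=y_{j-1}^{-1}y_j^{-1}$. For a finite set $J\subset\Z_{\geq0}$, let $\xi_J=\prod_{j\in J}\xi_j$. We recall from \cite{FR,HJ} (see \cite[Section 5.1]{HL}) that
\begin{equation}\label{KR}
\tchi(L(y_j\cdots y_{j+n-1}))=\sum_{t=0}^{n}\xi_j\cdots\xi_{j+t-1},\qquad
\tchi(L(\Psi^{-1}_{1,q^{-2j}}))=\sum_{t\geq0}\xi_j\cdots\xi_{j+t-1}.
\end{equation}
In particular $\chi^\infty_\Psi=\prod_{j\geq0}(1+\xi_j)=\sum_J\xi_J$. Call $J$ \emph{sparse} if it contains neither $0$ nor two consecutive integers.

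The next result is \cite[Theorem 4.2.1]{Bi}, and the grouping of terms in the proof is taken from there. For the simplicity of the tensor products we use the standard argument by uniqueness of a dominant monomial.

\begin{theo}
We have $\chi_q(M(\Psi))=\sum_{R\ \mathrm{sparse}}\chi_q(L(\Psi\xi_R))$.
\end{theo}

\begin{proof}
The set $\rho(J)=\{j\in J\mid j\geq1,\ j-1\notin J\}$ is always sparse, and it equals $J$ when $J$ is sparse. Let $R=\{r_1<\dots<r_m\}$ be sparse and put $r_0=-1$. Then
\[
\Psi\xi_R=[-(r_m+1)\omega_1]\cdot\prod_{i=0}^{m-1}\big(y_{r_i+1}\cdots y_{r_{i+1}-2}\big)\cdot\Psi^{-1}_{1,q^{-2(r_m+1)}}.
\]
Let $X_R$ be the tensor product of the simple modules attached to these $m+2$ factors. By \eqref{KR}, $\chi_q(X_R)=\Psi\sum_{\rho(J)=R}\xi_J$. Hence $\sum_R\chi_q(X_R)=\chi_q(M(\Psi))$.

For $j\geq0$, the function of Remark \ref{remu} satisfies
\[
u_{1,q^{-2j+1}}(\Psi\xi_J)=\mathbf{1}_{j\geq1}-\mathbf{1}_{j\in J}-\mathbf{1}_{j-1\in J}.
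\]
So $\Psi\xi_J$ can be negative only if $J$ is sparse. Thus $\Psi\xi_R$ is the only negative $\ell$-weight of $X_R$, and it has multiplicity one. By (a) and (c), $\chi_q(X_R)=\chi_q(L(\Psi\xi_R))$.
\end{proof}

\subsection{Positivity in all types}

The following extends \cite[Corollary 4.3.1]{Bi}.

\begin{theo}
For every $\mathfrak{g}$ and every negative $\Psi$, there are integers $c_A\geq0$, indexed by the $A$-monomials $A$ such that $\Psi A$ is negative, with $c_1=1$ and
\[
\chi_q(M(\Psi))=\sum_Ac_A\,\chi_q(L(\Psi A)).
\]
\end{theo}

\begin{proof}
With the notation of \eqref{neg}, put
\[
X_N=L([\lambda_N])\otimes S_N\otimes\bigotimes_lL\big(\Psi^{-1}_{j_l,\,b_lq_{j_l}^{-2N}}\big),\qquad\lambda_N=\omega-N\sum_l\omega_{j_l}.
\]
The highest $\ell$-weights of the factors have product $\Psi$. By (b) and Proposition \ref{lim}, $\tchi(X_N)$ converges to $\chi^\infty_\Psi$ in $\cA$. By (a) and (c),
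\[
\tchi(X_N)=\sum_Ac_A(N)\,A\,\tchi(L(\Psi A))
\]
with integers $c_A(N)\geq0$, where $A$ runs over the set in the statement. Each $\tchi(L(\Psi A))$ lies in $\cA$ and has constant term $1$, by (a), (b) and Section \ref{secq}. So $c_1(N)=1$ and, by induction on divisibility, $c_A(N)$ is determined by the coefficients in $\tchi(X_N)$ of the finitely many divisors of $A$. It is therefore eventually constant. Each coefficient of the right-hand side involves only finitely many $A$, so we can pass to the limit.
\end{proof}

\end{document}
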